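\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Robust Performance Evaluation and the\\ Controllability Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays many agents on the basis of many performance measures. She knows who can influence each measure, and she knows one action of each agent. She does not know what other actions exist or how their risks are correlated. It is shown that, for every pattern of influence and every monotone supermodular revenue function, a worst-case optimal contract pays each agent a \textit{weighted Shapley value}. If revenue is additive, this contract splits each measure among the principal and the agents who can influence it, in proportion to fixed personal weights. Nobody is paid on a measure outside his control, however informative it is. If, in addition, each agent controls only his own output, then piece rates are optimal for arbitrary sets of known actions: neither joint nor relative performance evaluation can raise the principal's guarantee.
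\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

On which measures should a worker's pay depend? Managerial accounting answers with the \textit{controllability principle}: on those he can influence. Bayesian contract theory answers with the \textit{informativeness principle}: on those that carry information about his action \citep{H79,H82}. The two answers conflict \citep{AD88}. To apply the second, a manager must also know how every available action affects the joint distribution of all measures.

The literature on robust contracting dispenses with this knowledge. Following \citet{C15}, it supposes that the principal knows some actions and maximizes her worst-case profit over all others that might exist. With several agents, two extreme cases have been studied. In \citet{DT22}, any agent may affect anything, and it is optimal to give each a share of total revenue. In \citet{K24a,K24b}, no agent can affect another and all shocks are known to be independent. Optimal contracts must then link the agents' pay, although the optimum has been characterized only for two symmetric agents with binary output.

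Most organizations fit neither case. A manager can often tell who is able to affect what: a supervisor can affect the output of his whole unit, and a worker only his own. But she can hardly certify that working methods she has never heard of are exposed to independent risks.

What contract should such a manager write? This paper gives an explicit answer for any number of agents, any compact sets of performance levels, and any pattern of influence. Contracts may be nonlinear and discriminatory. Suppose each agent has one known action and the measures are weak complements in revenue. Theorem \ref{main} shows that it is optimal to pay each agent his weighted Shapley value in a cooperative game in which a coalition is worth the revenue that would remain if all outsiders ruined the measures they can influence. If revenue is the sum of the measures, the contract is
\begin{equation}\label{shares}
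w_i(y)=\sum_{j:\ i\in N_j}\frac{\alpha_i}{1+\sum_{k\in N_j}\alpha_k}\;y_j ,
\end{equation}
where $N_j$ is the set of agents who can influence measure $j$, and the weights $\alpha_i$ are found from a concave program.\footnote{It may be optimal to give up on some agents. In that case nobody is paid on the measures they can influence.} This is the controllability principle, together with a rule for dividing credit when control is shared.

A small example shows why unknown correlation matters.

\begin{example}\label{ex}
Two agents work on separate tasks, each worth $1$ to the principal if it succeeds. The known action succeeds for sure and costs $1/4$. A piece rate of $1/2$ guarantees the principal $1/4$ per agent. \citet{K24a} shows that, if the agents are independent and identical, she does better by paying each $2/3$ when both succeed and nothing otherwise. This team bonus guarantees $1/3$ per agent. Its advantage is that, when agents shirk, one often succeeds while the other fails, and that success is free.

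Now suppose that the agents have a costless shortcut that works exactly when market conditions are good. Conditions are good with probability $p$, slightly above $5/8$. Neither agent can affect the other's output. Against a colleague who takes the known action, the shortcut earns $\frac23p>\frac23-\frac14$. Against a colleague who takes the shortcut, it earns the same wage as the known action and costs less. Hence it is dominant. No success is free any longer, and the principal earns about $\frac58\cdot\frac13=\frac5{24}$ per agent. The team bonus has become worse than the piece rate. \hfill$\square$
\end{example}

The example defeats one contract, and other contracts are immune to its shock. The hard part of the paper is to defeat all contracts. An arbitrary contract induces games with no monotone or potential structure, and the principal may select her favorite equilibrium. I handle this with a self-referential technology (Lemma \ref{key}). Its common shock consists of independent samples from the agents' own distribution of play, which is determined by a fixed point. Actual play is then exchangeable with the samples. As a result, an agent's loss from shirking a little more is bounded by a fixed multiple of his expected wage, whatever the contract is.

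Section \ref{model} presents the model, Section \ref{analysis} proves the main result, and Section \ref{discuss} discusses the assumptions. Section \ref{co} applies the same lemma to agents who control only their own output. With additive revenue, piece rates are optimal for arbitrary sets of known actions (Theorem \ref{piece}). When outputs are substitutes and known actions are riskless, an explicit relative performance evaluation is optimal (Theorem \ref{subs}).

\subsection{Related Literature}

The paper relates to three lines of work. The first and closest is robust contracting with several agents. Theorem \ref{main} has the contracts of \citet{C15} and \citet{DT22}, with one known action per agent, as its two simplest cases. Theorem \ref{piece} concerns the environment of \citet{K24a,K24b} with the assumption of no informational linkages removed. It shows that the entire gain from linking pay in that environment rests on this assumption. Two ingredients come from these papers: Dai and Toikka obtain guarantees by maximizing a potential, and both they and Kambhampati build worst cases from chains of ever cheaper actions. Degrading a known action by mixing it with zero output appears in \citet{C15} and \citet{PT24}, and the use of one local incentive constraint per agent is in the spirit of \citet{BD21}. To my knowledge, the technology that samples from play is new. \citet{WC22} give general conditions for linear contracts to be robustly optimal, but their principal contracts with a single counterparty on a single output.

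The second is the Bayesian theory of performance evaluation. There, the correlation of performances determines whether evaluation should be relative or joint \citep{H82,F12}, and pay depends on the strength of spillovers in a network \citep{DGS24,MO24}. Here the principal knows only which links may exist. With additive revenue, the optimal contract ignores correlation altogether.

The third concerns weighted Shapley values \citep{KS87}. It is known that they are the marginal contributions to a potential \citep{HM89}, and hence induce potential games \citep{MS96}. \citet{GMW14} characterize generalized versions of them as the sharing rules that always ensure a pure equilibrium. My lower bound relies on the potential property. The new finding is that the Shapley value maximizes a principal's guaranteed profit among all contracts, with no axioms of fairness or equilibrium existence imposed.

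\section{Model}\label{model}

\subsection{Environment}

There is a principal, a set of agents $N=\{1,\dots,n\}$, and a finite set $J$ of performance measures. All parties are risk neutral. Measure $j$ takes values in a compact set $Y_j\subset\R_+$ containing $0$, and $Y=\prod_jY_j$. The principal's revenue $R:Y\to\R_+$ is continuous and nondecreasing, with $R(0)=0$ and maximum $\bar r$. For each $j$, a nonempty set $N_j\subseteq N$ lists the agents who can influence measure $j$. The agents are \textbf{co-actors} if $J=N$ and $N_i=\{i\}$ for all $i$.

\begin{definition}
A \textbf{technology} $\T$ consists of a finite action set $A_i$ and a cost function $c_i:A_i\to\R_+$ for each agent, a random shock $\theta$, and measurable maps $y_j(a,\theta)\in Y_j$ that depend on the action profile $a$ only through $(a_i)_{i\in N_j}$.
\end{definition}

\noindent The shock may have any distribution on any space. Agents know the technology and choose their actions simultaneously, without observing the shock.

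\subsection{Contracts}

A \textbf{contract} is a bounded Borel function $w=(w_1,\dots,w_n):Y\to\R^n_+$. Together with a technology, it induces a finite game in which agent $i$'s payoff is
\[U_i(a)=\E\,w_i(y(a,\theta))-c_i(a_i).\]
For co-actors, I say that a contract exhibits \textbf{joint} (\textbf{relative}) \textbf{performance evaluation} if each $w_i$ is nondecreasing (nonincreasing) in $y_{-i}$.

\subsection{Principal's Problem}

The principal knows the sets $N_j$ and a technology $\T^0$, with action sets $A^0_i$, shock $\theta^0$, and measures $y^0(a,\theta^0)$. As in \citet{K24a}, known actions are costly: $c_i(b)>0$ for all $b\in A^0_i$. Write $\T\supseteq\T^0$ if $A_i\supseteq A_i^0$ for all $i$, known actions have their known costs, and each known action profile generates its known distribution on $Y$. In particular, the principal knows how the measures are correlated under known actions.

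Let $V(w,\T)$ be the largest expected value of $R(y)-\sum_iw_i(y)$ over the mixed Nash equilibria of the induced game. The \textbf{guarantee} of $w$ is
\[V(w)=\inf_{\T\supseteq\T^0}V(w,\T),\]
and $w$ is \textbf{worst-case optimal} if it maximizes $V$ over all contracts.

\section{Analysis}\label{analysis}

The following assumption is in force in this section, except in Lemma \ref{key}.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item (One Known Action) Each agent $i$ has a single known action $a^0_i$, with cost $c_i$.
\item (Weak Complements) $R$ is supermodular: $R(y\vee y')+R(y\wedge y')\ge R(y)+R(y')$.
\end{enumerate}
\end{assumption}

\noindent Additive revenue satisfies the second part. I write $y^0$ for the random vector $y^0(a^0,\theta^0)$.

\subsection{Main Result}

For $y\in Y$ and $S\subseteq N$, let $y^S$ be what remains of $y$ if every agent outside $S$ ruins all he can:
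\[y^S_j=\begin{cases}y_j&\text{if }N_j\subseteq S,\\ 0&\text{otherwise.}\end{cases}\]
Let $\xi_0,\xi_1,\dots,\xi_n$ be standard exponential variables, independent of each other and of everything else. For $\lambda\in\R^n_+$, define
\[S_\lambda=\{i:\lambda_i\xi_i>\xi_0\},\qquad \Psi_\lambda(y)=\E\,R(y^{S_\lambda}),\qquad G(\lambda)=\E\,\Psi_\lambda(y^0)-\sum_i\lambda_ic_i .\]
The function $G$ is continuous and $G(\lambda)\le\bar r-\sum_i\lambda_ic_i$, so $G$ has a maximizer.

\begin{definition}[Shapley Contracts]
The \textbf{Shapley contract} $w^\lambda$ pays agent $i$ nothing if $\lambda_i=0$, and otherwise pays
\[w^\lambda_i(y)=\frac{\Psi_\lambda(y)-\Psi_\lambda(y^{N\setminus i})}{\lambda_i}.\]
\end{definition}

\noindent These wages are nonnegative because $R$ is nondecreasing. Equation \eqref{dividend} below shows that they are weighted Shapley values.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $\lambda^*$ maximize $G$. Then the Shapley contract $w^{\lambda^*}$ is worst-case optimal, and its guarantee is $G(\lambda^*)$.
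\end{theorem}

The proof has three steps. First, $w^\lambda$ guarantees at least $G(\lambda)$ (Lemma \ref{lower}). Second, every contract is vulnerable to a technology in which agents ruin their measures at random and still collect rents (Lemma \ref{key}). Third, complementarity bounds the revenue left in that technology, so that no contract guarantees more than $G(\lambda^*)$ (Lemma \ref{upper}).

\subsection{Preliminaries: Supermodular Functions}

Let $f(S)=\E\,R((y^0)^S)$. Since $y^{S\cap S'}=y^S\wedge y^{S'}$ and $y^{S\cup S'}\ge y^S\vee y^{S'}$, the set function $f$ is nondecreasing and supermodular. For $p\in[0,1]^n$, let $F(p)$ be the expectation of $f(S)$ when $S$ contains each $i$ independently with probability $p_i$. The function $F$ is multilinear, and its first and cross partial derivatives are averages of the first and second differences of $f$. So $F$ is also nondecreasing and supermodular. Conditioning on $\xi_0$ gives
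\begin{equation}\label{GF}
\E\,\Psi_\lambda(y^0)=\E\,F\big(e^{-\xi_0/\lambda_1},\dots,e^{-\xi_0/\lambda_n}\big),
\end{equation}
where a coordinate with $\lambda_i=0$ is read as $0$.

A random vector is \textbf{comonotone} if its coordinates are nondecreasing functions of a single random variable. I use the following classical inequality.

\begin{lemma}[\citealp{L53}; \citealp{T80}]\label{lorentz}
Let $F:[0,1]^n\to\R$ be continuous, nondecreasing and supermodular. Let $p$ and $p'$ be random vectors in $[0,1]^n$. If $p'$ is comonotone and each $p'_i$ first-order stochastically dominates $p_i$, then $\E F(p)\le\E F(p')$.\footnote{The cited papers treat equal marginals. The stated form follows because $F$ is nondecreasing.}
\end{lemma}

Finally, write $x_+=\max\{x,0\}$ and $\rho_M=\sup_{x\ge0}|e^{-x}-(1-x/M)_+^M|$. Then $\rho_M\to0$ as $M\to\infty$.

\subsection{Proof of Main Result}

\subsubsection{The Guarantee of a Shapley Contract}

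Fix $\lambda$. Let $N^+=\{i:\lambda_i>0\}$, let $\alpha_i=1/\lambda_i$ for $i\in N^+$, and let $\alpha(D)=\sum_{i\in D}\alpha_i$. Define the dividends $\Delta_D(y)$ by requiring $R(y^S)=\sum_{D\subseteq S}\Delta_D(y)$ for all $S\subseteq N$. For $D\subseteq N^+$, the probability that $D\subseteq S_\lambda$ is $\E e^{-\alpha(D)\xi_0}=1/(1+\alpha(D))$. Because $(y^{N\setminus i})^S=y^{S\setminus i}$, it follows that
\begin{equation}\label{dividend}
\Psi_\lambda(y)=\sum_{D\subseteq N^+}\frac{\Delta_D(y)}{1+\alpha(D)},\qquad
w^\lambda_i(y)=\sum_{D\subseteq N^+:\ i\in D}\frac{\alpha_i\,\Delta_D(y)}{1+\alpha(D)} .
\end{equation}
Consider the cooperative game among the principal and $N^+$ in which the principal together with $S$ is worth $R(y^S)$, and coalitions without her are worth zero. Give her weight $1$ and give agent $i$ weight $\alpha_i$. The weighted Shapley value splits each dividend in proportion to these weights. So $w_i^\lambda(y)$ is agent $i$'s value and $\Psi_\lambda(y)$ is the principal's.

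\begin{lemma}[Shapley Guarantees]\label{lower}
For every $\lambda\in\R^n_+$, $V(w^\lambda)\ge G(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{dividend}, $\Psi_\lambda(y)+\sum_iw^\lambda_i(y)=R(y^{N^+})\le R(y)$. So the principal keeps at least $\Psi_\lambda(y)$. Fix $\T\supseteq\T^0$ and define
\[P(a)=\E\,\Psi_\lambda(y(a,\theta))-\sum_i\lambda_ic_i(a_i).\]
The vector $y(a,\theta)^{N\setminus i}$ does not depend on $a_i$. Hence, for $i\in N^+$, neither does $\lambda_iU_i(a)-P(a)$. For $i\notin N^+$, we have $\Psi_\lambda(y)=\Psi_\lambda(y^{N\setminus i})$, so $P$ does not depend on $a_i$. Choose a maximizer $a^*$ of $P$ in which every agent outside $N^+$ takes a cheapest action. Then $a^*$ is a Nash equilibrium, and it gives the principal at least
\[\E\,\Psi_\lambda(y(a^*,\theta))\ge P(a^*)\ge P(a^0)=G(\lambda).\qedhere\]
\end{proof}

\subsubsection{A Worst Case for Every Contract}

The next lemma is the core of the paper. It allows any finite sets of known actions and does not use supermodularity.

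\begin{lemma}[Worst-Case Technologies]\label{key}
Fix a contract $w$, an integer $M\ge2$, and $\epsilon>0$. There exist numbers $\lambda_i(b)\ge0$, for $i\in N$ and $b\in A_i^0$, and a random vector $(B,X)$ with values in $\prod_iA^0_i\times[0,\infty]^n$, with the following properties.
\begin{enumerate}
\item For all $i$ and $b$, the measure $\Pr(B_i=b,\ X_i\in\cdot\,)$ has a density on $[0,\infty)$ that is at most $\lambda_i(b)/M$.
\item Let $(B^s,X^s)$, $s=1,\dots,M$, be independent copies of $(B,X)$, independent of $\theta^0$ and of the $\xi_i$. Let $\tau_i=\min_sX_i^s$, let $B_i^*$ equal $B^s_i$ at the first minimizing $s$, and let $S=\{i:\xi_i>\tau_i\}$. Then
\begin{equation}\label{keyineq}
V(w)\le\E\,R\big(y^0(B^*,\theta^0)^S\big)-\sum_i\sum_{b\in A_i^0}\lambda_i(b)c_i(b)+\epsilon .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{keyproof}.
\end{proof}

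The contract does not appear on the right side of \eqref{keyineq}. To see how it drops out, consider the case of one known action. Each agent chooses a level of negligence $x_i$, and higher levels cost less. The shock contains $M-1$ further profiles of negligence. Agent $i$'s exposure $\tau_i$ is the smallest of his own level and his $M-1$ sampled levels, and he ruins his measures with probability $1-e^{-\tau_i}$.

Suppose that the samples are drawn from the same distribution as actual play. If all $M$ of agent $i$'s levels rise by $\delta$, then so does his exposure. By limited liability, he loses at most a fraction $\delta$ of his expected wage. The $M$ profiles are exchangeable, so raising only his own level costs him at most a fraction $\delta/M$, to first order. This calculation uses nothing about the shape of his wage.

Suppose also that the cost function falls exactly where the density of $x_i$ is highest, and call this highest density $\lambda_i/M$. The same deviation then saves him $\delta c_i\lambda_i/M$ on average. If he does not want to deviate, his expected wage must be at least $\lambda_ic_i$. Kakutani's theorem makes both suppositions true at once.

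\subsubsection{No Contract Outperforms the Best Shapley Contract}

\begin{lemma}\label{upper}
For every contract $w$, $V(w)\le G(\lambda^*)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{key} and write $\lambda_i=\lambda_i(a_i^0)$. The expected revenue in \eqref{keyineq} is $\E F(e^{-\tau_1},\dots,e^{-\tau_n})$. By the density bound,
\begin{equation}\label{tail}
\Pr(\tau_i>t)\ge(1-\lambda_it/M)_+^M\qquad\text{for all }t\ge0.
\end{equation}
Let $\eta$ satisfy $\Pr(\eta>x)=(1-x/M)_+^M$, and let $\varphi(x)=F(e^{-x/\lambda_1},\dots,e^{-x/\lambda_n})$. The vector $(e^{-\eta/\lambda_i})_i$ is comonotone, and by \eqref{tail} its $i$th coordinate stochastically dominates $e^{-\tau_i}$. By Lemma \ref{lorentz}, expected revenue is at most $\E\varphi(\eta)$. The function $\varphi$ is monotone with values in $[0,\bar r]$, so $\E\varphi(\eta)\le\E\varphi(\xi_0)+\bar r\rho_M$. Using \eqref{GF},
\[V(w)\le G(\lambda)+\bar r\rho_M+\epsilon\le G(\lambda^*)+\bar r\rho_M+\epsilon .\]
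Let $\epsilon\to0$ and $M\to\infty$.
\end{proof}

Lemmas \ref{lower} and \ref{upper} prove Theorem \ref{main}.

\subsection{Optimal Wages}

Suppose that $R(y)=\sum_jy_j$, and let $\mu_j=\E y_j^0$. Then $\Delta_D(y)$ is the sum of the measures with $N_j=D$. By \eqref{dividend}, agent $i$ receives the share $s_{ij}=\alpha_i/(1+\alpha(N_j))$ of measure $j$ if $i\in N_j\subseteq N^+$, and no share otherwise. This is the contract \eqref{shares}. The objective
\[G(\lambda)=\sum_j\frac{\mu_j}{1+\sum_{i\in N_j}1/\lambda_i}-\sum_i\lambda_ic_i\]
is concave, because harmonic means are concave. The first-order condition for a paid agent is
\[\sum_j\mu_j\,s_{ij}^2=c_i .\]
With one agent and one measure, this is Carroll's share $\sqrt{c/\mu}$. If everyone can influence everything, each agent receives a share of total revenue as in \citet{DT22}, and the guarantee is $\big(\sqrt{\sum_j\mu_j}-\sum_i\sqrt{c_i}\big)_+^2$.

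For an intermediate case, take $k$ workers, each with known cost $c$ and expected output $1$. Each can influence only his own output. A supervisor, with known cost $c'$, can influence all $k$ outputs. If $\sqrt c+\sqrt{c'/k}<1$, it is optimal to pay each worker the share $\sqrt c$ of his own output and the supervisor the share $\sqrt{c'/k}$ of the total. The guarantee is
\[k\big(1-\sqrt c-\sqrt{c'/k}\big)^2,\]
which grows linearly in $k$. A principal who did not know the pattern of influence could guarantee nothing once $k\ge1/c$.

Complementarities in revenue produce team bonuses. For two paid co-actors with $R(y)=y_1+y_2+\beta y_1y_2$ and $\beta>0$, the optimal contract takes the form
\[w_i(y)=\frac{\alpha_i}{1+\alpha_i}\,y_i+\frac{\alpha_i}{1+\alpha_1+\alpha_2}\,\beta y_1y_2 .\]
More generally, every Shapley contract for co-actors exhibits joint performance evaluation, because $R(y^S)-R(y^{S\setminus i})$ is nondecreasing in $y_{-i}$ when $R$ is supermodular.

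\section{Discussion}\label{discuss}

\subsection{The Common Shock Assumption}

In the model, correlation arises only through a shock whose distribution no agent can affect. One could instead let the distribution of $y$ depend arbitrarily on the action profile, subject only to the requirement that the distribution of $y^{N\setminus i}$ not depend on $a_i$. For two co-actors, this is the assumption of no productive linkages in \citet{K24a}. All three theorems remain true for this larger class. Enlarging the class preserves the upper bounds, and the lower bounds use only the stated requirement.

The theorems do not extend to the smaller class in which shocks are known to be independent, as Example \ref{ex} shows. I do not solve that problem here.

\subsection{The Equilibrium Selection Assumption}

The principal selects her preferred Nash equilibrium. Allowing her to select a correlated equilibrium would not change any result. The proof of Lemma \ref{key} uses only two properties of equilibrium: strictly dominated actions are not played, and one particular rule for deviating is not profitable. Correlated equilibria have both properties.

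In the other direction, the guarantee in Theorem \ref{main} requires the agents to play an equilibrium that maximizes the potential $P$, or one at least as good for the principal. The guarantees in Theorems \ref{piece} and \ref{subs} hold in every equilibrium.

\subsection{The Assumptions on Known Actions and Contracts}

If agents have several known actions, Lemma \ref{lower} yields a guarantee for each known profile. I do not claim that the best of these is optimal for every pattern of influence. Theorem \ref{piece} shows that it is for co-actors with additive revenue. I also do not claim that the optimal contract is unique. Finally, the principal cannot draw the contract at random before the agents act. Such randomization is valuable even with one agent \citep{K23,PT24}.

\section{Two Results for Co-Actors}\label{co}

I now drop Assumption \ref{ass} and suppose that the agents are co-actors. The first result allows any finite sets of known actions. Let $\mu_i(b)$ be agent $i$'s expected output under the known action $b$, and let
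\[v_i=\max_{b\in A_i^0}\big(\sqrt{\mu_i(b)}-\sqrt{c_i(b)}\big)_+^2\]
be the guarantee that \citet{C15} obtains from agent $i$ alone.

\begin{theorem}\label{piece}
Suppose the agents are co-actors and $R(y)=\sum_iy_i$. Then $\max_wV(w)=\sum_iv_i$. The maximum is attained by the piece rates $w_i(y)=s_iy_i$, where $s_i=\sqrt{c_i(b)/\mu_i(b)}$ for an action $b$ attaining $v_i$ if $v_i>0$, and $s_i=0$ otherwise.
\end{theorem}

\begin{proof}
See Appendix \ref{pieceproof}.
\end{proof}

The theorem holds whatever the joint distribution of outputs under known actions. In particular, it holds when a known common shock would make relative performance evaluation very valuable to a Bayesian principal. It also holds if the agents are known to be identical and contracts must be nondiscriminatory, as in \citet{K24a}; see the end of Appendix \ref{pieceproof}. In Example \ref{ex}, then, no contract guarantees more than $1/4$ per agent.

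The second result treats substitutes. Suppose each agent has one known action, with cost $c_i$ and deterministic output $y_i^0$. Define $f$ and $F$ as before. Given $\lambda\in\R^n_+$, let $q_i=\lambda_i/(1+\lambda_i)$. Draw independent benchmarks $\hat y_i$, equal to $y_i^0$ with probability $q_i$ and to $0$ otherwise, and order the agents uniformly at random. Let $y^{(i)}_{-i}$ be $y_{-i}$ with the outputs of $i$'s predecessors replaced by their benchmarks. Define the deterministic contract
\[\hat w^\lambda_i(y)=(1-q_i)\,\E\big[R(y_i,y^{(i)}_{-i})-R(0,y^{(i)}_{-i})\big].\]

\begin{theorem}\label{subs}
Suppose the agents are co-actors, each has one known action with deterministic output, and $R$ is submodular. Let $\lambda$ maximize $F(q)-\sum_i\lambda_ic_i$. Then $\hat w^\lambda$ is worst-case optimal, its guarantee equals this maximum, and it exhibits relative performance evaluation.
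\end{theorem}

\begin{proof}
See Appendix \ref{subsproof}.
\end{proof}

For co-actors with one riskless known action each, the three theorems give a simple classification. Joint performance evaluation is optimal if outputs are complements in revenue, piece rates are optimal if revenue is additive, and relative performance evaluation is optimal if outputs are substitutes.

\section{Final Remarks}

The controllability principle is usually regarded as a rule of thumb that the informativeness principle corrects. The results here identify a principal for whom it is exactly optimal. She knows who can affect each source of profit, but not what else her agents can do or how the resulting risks are related. A statistical relationship that holds under known actions need not hold under unknown ones, and she gains nothing by relying on it. She loses nothing by linking two agents' pay only when they share control of a measure or their measures interact in her revenue.

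The analysis also puts a price on knowledge of an organization's structure. The optimal guarantee is an explicit function of the sets $N_j$. It can therefore be used to compare ways of dividing responsibility among agents.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{key}}\label{keyproof}

Let $\bar w$ bound all wages. Let $L$ be a large integer, and set
\[\delta=L^{-6},\qquad h=L^{-2},\qquad K=L^7,\qquad \gamma=L^{-1/2}.\]
Take $L$ large enough that $\gamma$ is less than half of every known cost. Constants in $O(\cdot)$ depend only on $\bar w$, $M$ and $\T^0$.

\subsubsection*{A family of technologies}

Give agent $i$ the new actions $Z_i=A_i^0\times\{0,\dots,K\}$ in addition to his known ones. Call $b$ the \textit{base} and $k$ the \textit{level} of the new action $(b,k)$. Let $Z=\prod_iZ_i$. The technology $\T(\sigma,d)$ has two parameters. The first is a distribution $\sigma\in\Delta(Z)$, with marginals $\sigma_i$. The second is a list $d$ containing a distribution $d_{ib}$ on $\{0,\dots,K-1\}$ for each $i$ and each $b\in A_i^0$. The new actions cost
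\[c_i(b,k)=(c_i(b)-\gamma)\sum_{l=k}^{K-1}d_{ib}(l)\ \ge 0 .\]
Define the following continuous functions of $\sigma$:
\[m_i(b)=\max_{k<K}\sigma_i(b,k),\qquad \bar m=\max_{i,b}m_i(b),\qquad \zeta=\min\{1,(2-L^5\bar m)_+\}.\]
The shock has the following independent components:
\begin{itemize}
\item the known shock $\theta^0$;
\item a switch, which is on with probability $\zeta$;
\item profiles $z^2,\dots,z^M\in Z$, each drawn from $\sigma$;
\item noise terms $u_i^s$, uniform on $[0,h]$, for $i\in N$ and $s=1,\dots,M$;
\item standard exponential variables $\xi_1,\dots,\xi_n$.
\end{itemize}

Agent $i$'s action and the shock determine a known action $B_i^*$ and whether he is \textit{intact}. If he plays a known action $b$, or if he plays $(b,k)$ and the switch is off, then $B_i^*=b$ and he is intact. Suppose instead that he plays a new action $z_i^1$ and the switch is on. For $s=1,\dots,M$, write $z_i^s=(B_i^s,k_i^s)$ and put
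\[X_i^s=\delta k_i^s+u_i^s,\qquad \tau_i=\min_sX_i^s .\]
Then $B_i^*$ is the base $B_i^s$ at the first minimizing $s$, and he is intact if and only if $\xi_i>\tau_i$. With $S$ the set of intact agents, the outcome is
\[y=y^0(B^*,\theta^0)^S .\]

Measure $j$ depends only on the shock and the actions of $N_j$, and known profiles generate known distributions. So $\T(\sigma,d)\supseteq\T^0$. The expected payoffs at each action profile are continuous in $(\sigma,d)$. Note also that the outcome does not depend on $B_i^*$ when $i$ is not intact.

\subsubsection*{Known actions are strictly dominated}

Compare the known action $b$ with $(b,0)$, against any actions of the others. Under $(b,0)$ we have $X_i^1\le h$. So the outcomes differ only if the switch is on and either $\xi_i\le h$ or $X_i^s\le h$ for some $s\ge2$. The switch can be on only if $\bar m<2L^{-5}$. In that case, for $s\geq 2$,
\[\Pr(X_i^s\le h)\le\Pr(k_i^s\le L^4)\le|A_i^0|\,(L^4+1)\,2L^{-5}.\]
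The expected wages from the two actions therefore differ by $O(1/L)$, while $(b,0)$ is cheaper by $\gamma=L^{-1/2}$. For large $L$, every known action is strictly dominated in every $\T(\sigma,d)$.

\subsubsection*{The fixed point}

For $z_i=(b,k)$, let $z_i^+=(b,\min\{k+1,K\})$. Let $\mathcal G(\sigma,d)$ be the set of $\sigma'\in\Delta(Z)$ such that, in the technology $\T(\sigma,d)$,
\begin{enumerate}
\item[(i)] $\sum_z\sigma'(z)\,[U_i(z_i^+,z_{-i})-U_i(z)]\le0$ for every $i$, and
\item[(ii)] the principal's expected payoff under $\sigma'$ is at least $V(w)$.
\end{enumerate}
These are weak linear inequalities in $\sigma'$ whose coefficients are continuous in $(\sigma,d)$. So $\mathcal G$ has convex values and a closed graph. Its values are nonempty: the principal's preferred Nash equilibrium in $\T(\sigma,d)$ is supported on $Z$ by the previous step, and it satisfies (i) and (ii).

Let $\mathcal D(\sigma)$ be the set of $d$ such that $\sum_kd_{ib}(k)\sigma_i(b,k)=m_i(b)$ for all $i$ and $b$. This correspondence also has nonempty convex values and a closed graph. By Kakutani's theorem, there is a pair $(\sigma,d)\in\mathcal G(\sigma,d)\times\mathcal D(\sigma)$. Fix this pair, and let the played profile $z^1$ be drawn from $\sigma$, independently of the shock. Then $z^1,\dots,z^M$ are independent and identically distributed.

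\subsubsection*{Expected wages}

Fix $i$ and consider the deviation from $z_i^1$ to $(z_i^1)^+$. Its expected cost saving is
\begin{equation}\label{saving}
\sum_b\sum_{k<K}\sigma_i(b,k)\,(c_i(b)-\gamma)\,d_{ib}(k)=\sum_b(c_i(b)-\gamma)\,m_i(b).
\end{equation}
It does not affect his wage when the switch is off. So condition on the switch being on. For $r=0,\dots,M$, let $W_i(r)$ be his expected wage when $\delta$ is added to each of $X_i^1,\dots,X_i^r$ and nothing else is changed. I make three observations.

First, his expected wage after the deviation is at least $W_i(1)-\bar we^{-L}$. Indeed, the deviation adds $\delta$ to $X_i^1$ unless $k_i^1=K$. If $k_i^1=K$, then $X_i^1\ge L$. Adding $\delta$ to $X_i^1$ can then change the outcome only if $\tau_i=X_i^1$ and $\xi_i>L$.

Second,
\begin{equation}\label{all}
W_i(0)-W_i(M)\le\delta\,W_i(0).
\end{equation}
Adding $\delta$ to all $M$ numbers leaves $B_i^*$ unchanged and raises $\tau_i$ by $\delta$. Conditional on everything except $\xi_i$, this multiplies the probability that $i$ is intact by $e^{-\delta}$ and raises the probability that he is not. Wages are nonnegative, so $W_i(M)\ge e^{-\delta}W_i(0)$. This gives \eqref{all}.

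Third, $W_i(r)$ is nearly affine in $r$. Let $\Phi(u)\in[0,\bar w]$ be his expected wage when the noise vector $(u_i^1,\dots,u_i^M)$ is replaced by $u\in\R^M_+$. The profiles $z^s$ are independent and identically distributed, and so are the other agents' noise terms. Hence $\Phi$ is a symmetric function outside the Lebesgue-null set of $u$ at which ties can occur. Let $P_0$ and $P_1$ be the uniform distributions on $[0,h]$ and $[\delta,h+\delta]$. Then
\[W_i(r)=\int\Phi\;d\big(P_1^{\otimes r}\otimes P_0^{\otimes(M-r)}\big).\]
By symmetry, for $r\le M-2$,
\[W_i(r)-2W_i(r+1)+W_i(r+2)=\int\Phi\;d\big(P_1^{\otimes r}\otimes(P_0-P_1)^{\otimes2}\otimes P_0^{\otimes(M-r-2)}\big).\]
The signed measure $P_0-P_1$ has total variation norm $2\delta/h=2L^{-4}$. So each second difference is at most $4\bar wL^{-8}$ in absolute value. It follows that each of the $M$ first differences is within $4M\bar wL^{-8}$ of $W_i(0)-W_i(1)$. Averaging them and using \eqref{all},
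\[W_i(0)-W_i(1)\le\frac{\delta}{M}\,W_i(0)+4M\bar wL^{-8}.\]

By (i), the cost saving \eqref{saving} is at most the expected wage loss. The three observations and $\zeta\le1$ therefore give
\begin{equation}\label{ic}
\sum_b(c_i(b)-\gamma)\,m_i(b)\le\frac{\delta}{M}\,W_i(0)+O(L^{-8}).
\end{equation}
This holds for all $i$, so $\bar m=O(L^{-6})$. For large $L$, it follows that $\bar m<L^{-5}$ and $\zeta=1$. The switch is always on, and $W_i(0)$ is agent $i$'s actual expected wage.

Set $\lambda_i(b)=Mm_i(b)/\delta$, which is $O(1)$. Multiplying \eqref{ic} by $M/\delta$ yields
\[W_i(0)\ge\sum_b\lambda_i(b)c_i(b)-O(L^{-1/2}).\]
By (ii),
\begin{equation}\label{almost}
V(w)\le\E\,R\big(y^0(B^*,\theta^0)^S\big)-\sum_i\sum_b\lambda_i(b)c_i(b)+O(L^{-1/2}).
\end{equation}

\subsubsection*{The density bound}

The vectors $(B^s,X^s)$ are independent and identically distributed. At a point $t<L=\delta K$, the density of $\Pr(B_i^s=b,\ X_i^s\in\cdot\,)$ is
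\[\frac1h\sum_{k:\ t-h<\delta k\le t}\sigma_i(b,k).\]
The sum has at most $h/\delta$ terms, all with $k<K$. So the density is at most $m_i(b)/\delta=\lambda_i(b)/M$.

Finally, replace $X_i^s$ by $\infty$ whenever $X_i^s\ge L$. Property 1 then holds on all of $[0,\infty)$. The outcome changes only if $\xi_i>L$ for some $i$, so expected revenue changes by at most $n\bar re^{-L}$. For large $L$, \eqref{almost} gives Property 2. \qed

\subsection{Proof of Theorem \ref{piece}}\label{pieceproof}

\subsubsection*{The guarantee of piece rates}

This step is Carroll's argument. Suppose $v_i>0$ is attained at $b$, so that $0<s_i<1$. In any equilibrium, agent $i$ could deviate to $b$. Hence $s_i\E y_i\ge s_i\mu_i(b)-c_i(b)$, and the principal earns from him at least $(1-s_i)(\mu_i(b)-c_i(b)/s_i)=v_i$. If $v_i=0$, she earns $\E y_i\ge0$ from him.

\subsubsection*{The upper bound}

Apply Lemma \ref{key} to an arbitrary contract $w$, and let $C_i=\sum_b\lambda_i(b)c_i(b)$. Expected revenue in \eqref{keyineq} is $\sum_i\E[\mu_i(B_i^*)e^{-\tau_i}]$. I claim that
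\begin{equation}\label{claim}
\E[\mu_i(B_i^*)e^{-\tau_i}]\le v_i+C_i+\frac{\max Y_i}{M}.
\end{equation}
Summing over $i$ and letting $\epsilon\to0$ and $M\to\infty$ then gives $V(w)\le\sum_iv_i$.

To prove \eqref{claim}, drop the index $i$ and let $Q=v+C$. If $C=0$, then $\tau=\infty$ and the claim is immediate. It is also immediate if $Q>\max Y_i$. In the remaining case, the definition of $v$ and the Cauchy--Schwarz inequality give, for every $b$,
\[\mu(b)\le\big(\sqrt v+\sqrt{c(b)}\big)^2\le Q\Big(1+\frac{c(b)}C\Big).\]
Let $H(t)=\Pr(X>t)$. By Property 1, the density of $\Pr(B^*=b,\ \tau\in\cdot\,)$ at a finite $t$ is at most $\lambda(b)H(t)^{M-1}$. Hence
\[\E[c(B^*)e^{-\tau}]\le C\int_0^\infty e^{-t}H(t)^{M-1}dt,\qquad \E e^{-\tau}=1-\int_0^\infty e^{-t}H(t)^Mdt .\]
Since $x^{M-1}(1-x)\le1/M$ on $[0,1]$,
\[\E[\mu(B^*)e^{-\tau}]\le Q\Big(1+\int_0^\infty e^{-t}H(t)^{M-1}(1-H(t))\,dt\Big)\le Q+\frac QM .\]
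This proves \eqref{claim}. \qed

\subsubsection*{Identical agents}

Suppose that $\T^0$ and $w$ are invariant under permutations of the agents. In the proof of Lemma \ref{key}, restrict $(\sigma,d)$ and the values of $\mathcal G$ and $\mathcal D$ to be invariant as well. Then $\T(\sigma,d)$ is symmetric. The values of $\mathcal G$ remain nonempty, because they contain the average of the principal's preferred equilibrium over all permutations. The rest of the proof is unchanged. So the upper bound holds for symmetric contracts even if the principal considers only symmetric technologies.

\subsection{Proof of Theorem \ref{subs}}\label{subsproof}

A maximizer $\lambda$ exists because $F$ is continuous and bounded and each $c_i$ is positive. The wages $\hat w_i^\lambda$ are nonnegative because $R$ is nondecreasing. They are nonincreasing in $y_{-i}$ because $R$ is submodular.

\subsubsection*{The guarantee of $\hat w^\lambda$}

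This step is a smoothness argument in the style of \citet{R15}. Let $D_i(y)=\E[R(y_i,y_{-i}^{(i)})-R(0,y_{-i}^{(i)})]$. Replace the coordinates of $y$ by their benchmarks one at a time, in the random order. This gives
\[R(y)-R(\hat y)=\sum_i\big[R(y_i,y_{-i}^{(i)})-R(\hat y_i,y_{-i}^{(i)})\big].\]
Taking expectations over the order and the benchmarks,
\[R(y)-F(q)=\sum_i\big[D_i(y)-q_iD_i(y_i^0,y_{-i})\big].\]
Since $\hat w_i^\lambda=(1-q_i)D_i$ and $\lambda_i\hat w_i^\lambda=q_iD_i$, for every $y$ we have
\[R(y)-\sum_i\hat w_i^\lambda(y)=F(q)+\sum_i\lambda_i\big[\hat w_i^\lambda(y)-\hat w_i^\lambda(y_i^0,y_{-i})\big].\]
By taking his known action, agent $i$ produces $y_i^0$ and leaves $y_{-i}$ unchanged. So in any equilibrium the expectation of the $i$th bracket is at least $-c_i$. Therefore $V(\hat w^\lambda)\ge F(q)-\sum_i\lambda_ic_i$.

\subsubsection*{The upper bound}

Apply Lemma \ref{key} to an arbitrary contract $w$. Now let $\lambda_i=\lambda_i(a_i^0)$ denote the numbers it provides, with $q_i=\lambda_i/(1+\lambda_i)$. Let $p^s=(e^{-X_i^s})_i$. Expected revenue in \eqref{keyineq} is $\E F(p^1\vee\dots\vee p^M)$. For co-actors $y^{S\cup S'}=y^S\vee y^{S'}$, so $f$ and $F$ are submodular.

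Replace the vectors $p^s$, one at a time, by independent vectors $\tilde p^s$ that have the same marginals and independent coordinates. At step $s$, let $\pi$ be the coordinatewise maximum of the other $M-1$ vectors. Let $\mathbf e_i$ be the $i$th unit vector. For $x\in[0,1]^n$, submodularity gives
\[F(\pi\vee x)-F(\pi)\le\sum_i\big[F(\pi\vee x_i\mathbf e_i)-F(\pi)\big].\]
The two sides differ by at most $n\bar r$, and they are equal if $x$ exceeds $\pi$ in at most one coordinate. The right side has the same expectation for $x=p^s$ as for $x=\tilde p^s$. Hence
\[\E F(\pi\vee p^s)-\E F(\pi\vee\tilde p^s)\le n\bar r\,\Pr(\tilde p^s\text{ exceeds }\pi\text{ in at least two coordinates}).\]

Let $g_i=\Pr(\tilde p_i^s>\pi_i\mid\pi)$. Then $\E g_i^2$ is the probability that two given variables, out of $M+1$ independent and identically distributed ones, both strictly exceed the other $M-1$. This is at most $2/(M(M+1))$. So the probability in the last display is at most
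\[\sum_{i<k}\E g_ig_k\le\sum_{i<k}\frac{\E g_i^2+\E g_k^2}{2}\le\frac{n^2}{M^2}.\]
After $M$ replacements the coordinates of the maximum are independent. Since $F$ is multilinear, expected revenue is at most
\[F(\E e^{-\tau_1},\dots,\E e^{-\tau_n})+n^3\bar r/M .\]
Inequality \eqref{tail} uses only Property 1, and it gives
\[\E e^{-\tau_i}=\int_0^\infty e^{-t}\Pr(\tau_i\le t)\,dt\le q_i+\rho_M .\]
The partial derivatives of $F$ lie in $[0,\bar r]$. Therefore
\[V(w)\le F(q)-\sum_i\lambda_ic_i+n\bar r\rho_M+n^3\bar r/M+\epsilon .\]
Bound the first two terms by their maximum over $\lambda$, and let $\epsilon\to0$ and $M\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem[Antle and Demski(1988)]{AD88} Antle, R. and J. S. Demski (1988). The controllability principle in responsibility accounting. \textit{The Accounting Review} 63, 700--718.

\bibitem[Brooks and Du(2021)]{BD21} Brooks, B. and S. Du (2021). Optimal auction design with common values: An informationally robust approach. \textit{Econometrica} 89, 1313--1360.

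\bibitem[Carroll(2015)]{C15} Carroll, G. (2015). Robustness and linear contracts. \textit{American Economic Review} 105, 536--563.

\bibitem[Dai and Toikka(2022)]{DT22} Dai, T. and J. Toikka (2022). Robust incentives for teams. \textit{Econometrica} 90, 1583--1613.

\bibitem[Dasaratha et~al.(2024)]{DGS24} Dasaratha, K., B. Golub, and A. Shah (2024). Incentive design with spillovers. Working paper.

\bibitem[Fleckinger(2012)]{F12} Fleckinger, P. (2012). Correlation and relative performance evaluation. \textit{Journal of Economic Theory} 147, 93--117.

\bibitem[Gopalakrishnan et~al.(2014)]{GMW14} Gopalakrishnan, R., J. R. Marden, and A. Wierman (2014). Potential games are necessary to ensure pure Nash equilibria in cost sharing games. \textit{Mathematics of Operations Research} 39, 1252--1296.

\bibitem[Hart and Mas-Colell(1989)]{HM89} Hart, S. and A. Mas-Colell (1989). Potential, value, and consistency. \textit{Econometrica} 57, 589--614.

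\bibitem[Holmstr\"om(1979)]{H79} Holmstr\"om, B. (1979). Moral hazard and observability. \textit{Bell Journal of Economics} 10, 74--91.

\bibitem[Holmstr\"om(1982)]{H82} Holmstr\"om, B. (1982). Moral hazard in teams. \textit{Bell Journal of Economics} 13, 324--340.

\bibitem[Kalai and Samet(1987)]{KS87} Kalai, E. and D. Samet (1987). On weighted Shapley values. \textit{International Journal of Game Theory} 16, 205--222.

\bibitem[Kambhampati(2023)]{K23} Kambhampati, A. (2023). Randomization is optimal in the robust principal-agent problem. \textit{Journal of Economic Theory} 207, 105585.

\bibitem[Kambhampati(2024a)]{K24a} Kambhampati, A. (2024a). Robust performance evaluation of independent and identical agents. arXiv:2401.16542.

\bibitem[Kambhampati(2024b)]{K24b} Kambhampati, A. (2024b). Robust performance evaluation of independent agents. \textit{Theoretical Economics} 19, 1151--1184.

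\bibitem[Lorentz(1953)]{L53} Lorentz, G. G. (1953). An inequality for rearrangements. \textit{American Mathematical Monthly} 60, 176--179.

\bibitem[Mil\'an and Oviedo-D\'avila(2024)]{MO24} Mil\'an, P. and N. Oviedo-D\'avila (2024). Incentive contracts and peer effects in the workplace. BSE Working Paper 1439.

\bibitem[Monderer and Shapley(1996)]{MS96} Monderer, D. and L. S. Shapley (1996). Potential games. \textit{Games and Economic Behavior} 14, 124--143.

\bibitem[Peng and Tang(2024)]{PT24} Peng, B. and Z. G. Tang (2024). Optimal robust contract design. arXiv:2406.11528.

\bibitem[Roughgarden(2015)]{R15} Roughgarden, T. (2015). Intrinsic robustness of the price of anarchy. \textit{Journal of the ACM} 62(5), Article 32.

\bibitem[Tchen(1980)]{T80} Tchen, A. H. (1980). Inequalities for distributions with given marginals. \textit{Annals of Probability} 8, 814--827.

\bibitem[Walton and Carroll(2022)]{WC22} Walton, D. and G. Carroll (2022). A general framework for robust contracting models. \textit{Econometrica} 90, 2129--2159.

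\end{thebibliography}

\end{document}
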